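\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Large deviations for mean-field jump processes via the comparison principle: sharp conditions at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
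\maketitle

\begin{abstract}
We study path large deviations for finite-state mean-field jump processes whose limiting rates are continuous, and positive whenever the departure state is occupied. Kraaij proved the large deviation principle under the further assumption that, near the boundary, each rate is a monotone function times a non-vanishing one. We show that this assumption can be deleted for generalized Ehrenfest models. For dynamics of Glauber type it can be deleted if and only if the graph of allowed jumps is transitive.

On every other graph the principle fails for some $C^\infty$ rates. For these graphs we prove it under conditions that include all real-analytic rates, and we find a sharp integral test in terms of upper and lower bounds on the rates.

The positive results follow from a new comparison principle for the associated Hamilton-Jacobi equations.
\end{abstract}

\section{Introduction}

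We consider $n$ particles on a finite set that jump one at a time, at rates depending on their empirical measure $\mu_n(t)$. The total rate of jumps from $a$ to $b$ is approximately $n v_{ab}(\mu_n(t))$, and one expects that
\[
\PR\left[\{\mu_n(t)\}_{t\geq 0}\approx\gamma\right]\approx
\exp\Big\{-n\Big(I_0(\gamma_0)+\int_0^\infty\cL(\gamma_t,\dot\gamma_t)\,\dd t\Big)\Big\},
\]
where $\cL$ is the Legendre transform of $H(\mu,p)=\sum_{a,b}v_{ab}(\mu)[e^{p_b-p_a}-1]$. The difficulty lies at the boundary of the simplex, since $v_{ab}(\mu)$ has to vanish when $\mu(a)=0$.

Kraaij \cite{Kr16} established this large deviation principle (LDP) for generalized Ehrenfest models and for systems of Glauber type. His limiting rates are continuous, and each one that is not identically zero satisfies two conditions.
\begin{enumerate}[(a)]
\item $v_{ab}(\mu)>0$ whenever $\mu(a)>0$.
\item Near each point of the face $\{\mu(a)=0\}$, the rate is the product of an increasing function of $\mu(a)$ and a continuous non-vanishing function of $\mu$.
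\end{enumerate}
Later work \cite{DRW16,ADE18,PR19,Kr21,AAPR22} allows more general jumps or includes fluxes, but retains a factorization or a monotonicity assumption at the boundary.

We determine when (b) is needed. For the Ehrenfest models it never is. For Glauber dynamics the answer depends on the directed graph $\Gamma$ of allowed jumps. If $\Gamma$ is transitive, for instance complete, then (a) suffices. If it is not, the LDP can fail even when the jump rates of the individual particles are $C^\infty$ and independent of $n$.

The reason is that on a non-transitive graph, mass may have to pass through a state that is almost empty. A trajectory of finite cost can empty and refill this state on a Cantor set of times, in a way that the particle system is unable to imitate. We quantify this as follows. Suppose that
\[
e^{-G(\mu(a))}\leq v_{ab}(\mu)\leq e^{-g(\mu(a))},\qquad (a,b)\in\Gamma,
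\]
with $g$ and $G$ decreasing and $s^\theta G(s)$ increasing near $0$ for some $\theta<1$. On a non-transitive graph, these bounds guarantee the LDP exactly when $\int_0^1|\dd g|/G=\infty$. We also give a sufficient condition, valid on all graphs, that contains (b) and holds for all real-analytic rates satisfying (a).

As in \cite{FK06,Kr16}, the LDP is derived from the comparison principle for $f-\lambda H(\cdot,\nabla f)=h$. We prove the comparison principle by following sub- and supersolutions along controlled trajectories. On short time intervals, the flux through empty states is split off and delivered separately.

Section \ref{sec:main} contains the results, examples and a discussion of earlier work. Section \ref{sec:ldp} reduces the LDP to the comparison principle, which is proved in Section \ref{sec:comparison}. The counterexamples are constructed in Section \ref{sec:failure}.

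\section{Main results}\label{sec:main}

\subsection{The two models}

\textbf{Generalized Ehrenfest model.} The empirical magnetization of $n$ spins in $\{-1,1\}^d$ takes values in $E_1=[-1,1]^d$ and has generator
\[
A_nf(x)=n\sum_{i=1}^d\sum_\pm\frac{1\mp x_i}{2}\,r^i_{n,\pm}(x)\Big[f\Big(x\pm\frac2ne_i\Big)-f(x)\Big].
\]

\noindent\textbf{Systems of Glauber type.} The empirical measure of $n$ particles on $\{1,\dots,d\}$ takes values in $E_2=\cP(\{1,\dots,d\})$ and has generator
\[
A_nf(\mu)=n\sum_{a\neq b}\mu(a)\,r_n(a,b,\mu)\Big[f\Big(\mu+\frac{\delta_b-\delta_a}{n}\Big)-f(\mu)\Big].
\]

Throughout, the rates are non-negative and there are continuous functions $v^i_\pm$ on $E_1$, respectively $v_{ab}$ on $E_2$, such that
\begin{equation}\label{eq:conv}
\sup_x\Big|\frac{1\mp x_i}{2}r^i_{n,\pm}(x)-v^i_\pm(x)\Big|\to0,\qquad
\sup_\mu\big|\mu(a)r_n(a,b,\mu)-v_{ab}(\mu)\big|\to0.
\end{equation}
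The suprema run over the state space of the $n$-th process. The Hamiltonians are
\begin{equation}\label{eq:H}
H(x,p)=\sum_{i,\pm}v^i_\pm(x)\big[e^{\pm2p_i}-1\big],\qquad
H(\mu,p)=\sum_{a\neq b}v_{ab}(\mu)\big[e^{p_b-p_a}-1\big].
\end{equation}

To treat both models at once, let $\cX$ be a finite set divided into blocks, and let $E\subseteq[0,1]^\cX$ be the set of vectors that give mass one to each block. Jumps take place within blocks. Glauber dynamics has one block. The Ehrenfest model has the $d$ blocks $\{(i,-),(i,+)\}$, with $\mu(i,\pm)=(1\pm x_i)/2$. This affine change of variables turns the operator $f\mapsto H(\cdot,\nabla f)$ for the first Hamiltonian into the one for the second.

Let $\Gamma$ be the directed graph of pairs $(a,b)$ with $v_{ab}\not\equiv0$. By \eqref{eq:conv} and continuity, $v_{ab}$ vanishes on $\{\mu(a)=0\}$. Condition (a) therefore says that $v$ is a positive kernel in the following sense.

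\begin{definition}
A \emph{positive kernel on $\Gamma$} is a family of continuous functions $v_{ab}:E\to[0,\infty)$, $(a,b)\in\Gamma$, such that $v_{ab}(\mu)>0$ if and only if $\mu(a)>0$. The graph $\Gamma$ is \emph{transitive} if $(a,b),(b,c)\in\Gamma$ and $a\neq c$ imply $(a,c)\in\Gamma$.
\end{definition}

\subsection{Large deviation principles}

Put $\cL(x,z)=\sup_p\{\ip pz-H(x,p)\}$. We say that \emph{the Lagrangian LDP holds for $v$} if the following is true for all rates satisfying \eqref{eq:conv}. Whenever the initial values satisfy the LDP with a good rate function $I_0$, the processes satisfy the LDP on the Skorokhod space $D_E(\bR^+)$ with the good rate function
\begin{equation}\label{eq:I}
I(\gamma)=\begin{cases}
I_0(\gamma_0)+\int_0^\infty\cL(\gamma_t,\dot\gamma_t)\,\dd t&\text{if $\gamma$ is absolutely continuous},\\
\infty&\text{otherwise}.
\end{cases}
\end{equation}
All large deviation principles are at speed $n$. Our first result is \cite[Theorem 2.1]{Kr16} with its factorization hypothesis removed.

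\begin{theorem}\label{thm:ehrenfest}
In the Ehrenfest model, suppose that each $v^i_\pm$ is either identically zero or strictly positive on $\{x_i\neq\pm1\}$. Then the Lagrangian LDP holds.
\end{theorem}

The second result needs some notation. For $z,c\geq0$ let $S(z\,|\,c)=z\log(z/c)-z+c$, with $S(0\,|\,c)=c$ and $S(z\,|\,0)=\infty$ for $z>0$. For a flux $j\in[0,\infty)^\Gamma$ put
\[
|j|=\sum_\Gamma j_{ab},\qquad Bj=\sum_\Gamma j_{ab}(\delta_b-\delta_a),\qquad
\ell(\mu,j)=\sum_\Gamma S\big(j_{ab}\,|\,v_{ab}(\mu)\big).
\]
A \emph{control} on a compact time interval is a pair $(\gamma,j)$, where $j$ is an integrable flux and $\gamma$ is an absolutely continuous path in $E$ with $\dot\gamma=Bj$. Its \emph{cost} is $\int\ell(\gamma,j)\,\dd t$. It is \emph{regular} if its cost is finite and there is $c>0$ such that, for every edge, $v_{ab}(\gamma_t)\geq c$ for almost all $t$ with $j_{ab}(t)>0$.

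For $\nu\in E$ let $Z(\nu)=\{a:\nu(a)=0\}$. Let $R(\nu)$ consist of the support of $\nu$ and all states that can be reached from it in $\Gamma$. For $Z\subseteq\cX$ write $\Gamma_Z=\{(a,b)\in\Gamma:a\in Z\}$.

\begin{definition}
An \emph{entrance sequence} at $\nu$ is a sequence $\nu_k\to\nu$ such that $\nu_k>0$ on $R(\nu)$ and such that $\nu$ is joined to $\nu_k$ by regular controls whose durations and costs tend to $0$.
\end{definition}

Entrance sequences exist at every point, see Section \ref{sec:ldp}.

\begin{definition}
An \emph{envelope pair} consists of continuous non-increasing functions $g,G:(0,1]\to[1,\infty)$ with $g\leq G$ and $g(0+)=\infty$. We write $\Lambda(s)=\int_0^sG(r)\,\dd r$. A positive kernel \emph{has envelopes $(g,G)$} if, for some $C\geq0$,
\[
g(\mu(a))-C\leq-\log v_{ab}(\mu)\leq G(\mu(a))+C\qquad\text{for }(a,b)\in\Gamma,\ \mu(a)>0.
\]
\end{definition}

\begin{theorem}\label{thm:glauber}
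For a system of Glauber type, let $v$ be a positive kernel on $\Gamma$. The Lagrangian LDP holds under any one of the following conditions.
\begin{enumerate}
\item[\textup{(T)}] $\Gamma$ is transitive.
\item[\textup{(O)}] $v$ has envelopes $(g,G)$ with $\Lambda(1)<\infty$ and $\displaystyle\int_0^1\frac{s\,|\dd g(s)|}{\Lambda(s)}=\infty$.
\item[\textup{(M)}] Every $\nu\in E$ has a neighbourhood $U$, an entrance sequence $\nu_k$ and an exponent $\kappa\geq1$ such that, for all large $k$,
\[
v_{ab}(\mu+\nu_k-\nu)\geq v_{ab}(\mu)^\kappa\qquad\text{for }\mu\in U,\ (a,b)\in\Gamma_{Z(\nu)}.
\]
\end{enumerate}
\end{theorem}

The shifted point in (M) lies in $E$ when $U$ is small and $k$ is large. The next lemma gives a convenient way to check (M).

\begin{lemma}\label{lem:M}
Let $v$ be a positive kernel. Suppose that for every $(a,b)\in\Gamma$ and every $\nu$ with $\nu(a)=0$ there are a non-decreasing function $\varphi\geq0$ and constants $c,C>0$, $\kappa\geq1$ such that
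\begin{equation}\label{eq:power}
c\,\varphi(\mu(a))^\kappa\leq v_{ab}(\mu)\leq C\varphi(\mu(a))\qquad\text{for $\mu$ near $\nu$}.
\end{equation}
Then \textup{(M)} holds.
\end{lemma}

Condition (b) implies \eqref{eq:power} with $\kappa=1$, so Theorem \ref{thm:glauber} contains \cite[Theorem 2.3]{Kr16}.

\subsection{The comparison principle}

For $\lambda>0$ and $h\in C(E)$, consider
\begin{equation}\label{eq:HJ}
f(\mu)-\lambda H(\mu,\nabla f(\mu))=h(\mu),\qquad\mu\in E.
\end{equation}
A \emph{subsolution} is a bounded upper semi-continuous function $u$ such that $u(\mu)-\lambda H(\mu,\nabla f(\mu))\leq h(\mu)$ whenever $f$ is $C^1$ near $E$ and $\mu$ maximizes $u-f$ over $E$. A \emph{supersolution} is a bounded lower semi-continuous function $w$ that satisfies the reverse inequality at the minimizers of $w-f$. The \emph{comparison principle} is the assertion that $u\leq w$ for all such $u$ and $w$. These are the notions used in \cite{Kr16}.

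\begin{theorem}\label{thm:comparison}
Let $v$ be a positive kernel, with any number of blocks, that satisfies \textup{(T)}, \textup{(O)} or \textup{(M)}. Then \eqref{eq:HJ} satisfies the comparison principle for all $\lambda>0$ and $h\in C(E)$.
\end{theorem}

\subsection{Sharpness of the conditions}

In this subsection we consider systems of Glauber type.

\begin{theorem}\label{thm:failure}
Let $\Gamma$ be non-transitive. Let $(g,G)$ be an envelope pair such that $sG(s)$ is non-decreasing near $0$ and tends to $0$ as $s\downarrow0$, and suppose that $\int_0^1|\dd g|/G<\infty$. Then there are a positive kernel $v$ on $\Gamma$ with envelopes $(g,G)$ and convergent deterministic initial values with the following properties.
\begin{enumerate}[(i)]
\item For the rates $r_n(a,b,\mu)=v_{ab}(\mu)/\mu(a)$, where $0/0=0$, the large deviation lower bound with rate function \eqref{eq:I} is false.
\item For some other rates satisfying \eqref{eq:conv}, the processes do not satisfy the LDP with any rate function.
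\item The comparison principle fails for some $\lambda$ and $h$.
\end{enumerate}
If $g(s)=s^{-\alpha}$ and $G(s)=s^{-\beta}$ with $0<\alpha<\beta<1$, the rates in \textup{(i)} are $C^\infty$ on $E$.
\end{theorem}

\begin{corollary}\label{cor:iff}
\begin{enumerate}[(i)]
\item The Lagrangian LDP holds for all positive kernels on $\Gamma$ if and only if $\Gamma$ is transitive. The same is true if only $C^\infty$ kernels are considered.
\item Let $\Gamma$ be non-transitive, and let $(g,G)$ be an envelope pair such that $s^\theta G(s)$ is non-decreasing near $0$ for some $\theta<1$. The Lagrangian LDP holds for all positive kernels on $\Gamma$ with envelopes $(g,G)$ if and only if
\[
\int_0^1\frac{|\dd g(s)|}{G(s)}=\infty.
\]
\end{enumerate}
Both statements remain true with the comparison principle, for all $\lambda$ and $h$, in place of the Lagrangian LDP.
\end{corollary}

\subsection{Examples}

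\begin{example}[Ehrenfest model]
Theorem \ref{thm:ehrenfest} places no restriction on the way in which a rate tends to zero. With $s=(1-x_1)/2$, it allows $v^1_+(x)=s^{\alpha(x)}$ for any continuous $\alpha>0$, and also the oscillating rate $v^1_+(x)=\exp\{-s^{-2-\sin(x_2/s)}\}$. By (T), the same freedom is available for Potts-type dynamics on the complete graph.
\end{example}

\begin{example}[Analytic rates]
Let $\Gamma$ be arbitrary, and let $v$ be a positive kernel that is real-analytic near $E$. The \L ojasiewicz inequality \cite[Theorem 6.4]{BM88} states that continuous subanalytic functions $f_1,f_2$ on a compact set with $\{f_1=0\}\subseteq\{f_2=0\}$ satisfy $|f_1|\geq c|f_2|^\kappa$ for some $c,\kappa>0$. Together with Lipschitz continuity, it gives \eqref{eq:power} with $\varphi(s)=s$. So the Lagrangian LDP holds. For instance,
\[
v_{23}(\mu)=\mu(2)\Big(\mu(2)^4+\big(\mu(3)-\tfrac12\big)^2\Big)
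\]
is allowed. Near a point with $\mu(2)=0$ and $\mu(3)=\frac12$, this rate does not factorize as in (b), and there is no open cone of inward directions along which it increases.
\end{example}

\begin{example}[Bounded rates per particle]
If $v_{ab}(\mu)\leq C\mu(a)$, we may take $g(s)=\log(e/s)$. Let
\[
G(s)=\kappa\log(e/s)\,\big(\log\log(e^e/s)\big)^\beta,\qquad\kappa\geq1,\ \beta\geq0.
\]
On a non-transitive graph, the lower bound $v_{ab}(\mu)\geq ce^{-G(\mu(a))}$ then guarantees the Lagrangian LDP if and only if $\beta\leq1$.
\end{example}

\subsection{Discussion and relation to earlier work}

\textbf{LDP: Proofs via the comparison principle.} The method is due to Feng and Kurtz \cite{FK06}, and the closest results to ours are those of Kraaij \cite{Kr16,Kr21}. Both papers double the variables and use (b) to control the difference of two Hamiltonians. The second also treats fluxes and time-periodic rates. Kraaij and Mah\'e \cite{KM20} obtain comparison principles for population models, including a separate result in dimension one. We make no claim of novelty for the one-dimensional case.

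\smallskip

\textbf{LDP: Shifting trajectories into the interior.} Lower bounds for vanishing rates are proved by perturbing trajectories away from the boundary in \cite{SW05,DRW16,ADE18,PR19,AAPR22}. Our argument under (M) is a version of this idea, and the flux cost $\ell$ is the one in \cite{PR19,Kr21}. Agazzi, Andreis, Patterson and Renger \cite{AAPR22} assume that the rates are Lipschitz, that small rates increase along a cone around an escape direction $z$, and that the logarithms of the escape rates are uniformly integrable along $z$. For positive kernels on the full simplex, these assumptions imply (M) with $\kappa=1$. Indeed, if $\nu_k$ is an entrance sequence, then by their integrability condition so is $\nu_k+|\nu_k-\nu|^{1/2}z$, and its displacement from $\nu$ eventually lies in the cone. Under (T) and (O) there is no monotonicity to control the cost of a shifted trajectory, and we use a different construction.

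\smallskip

\textbf{Counterexamples.} Failures of the LDP or of well-posedness are known for birth and death processes in which the rate of leaving the boundary vanishes, see \cite{KM20} and \cite[Example 1.1]{AAPR22}. Positive kernels exclude that mechanism. For $d=3$, the trajectory used in Theorem \ref{thm:failure} starts in the interior of the simplex.

\smallskip

\textbf{The integral test.} The same test decides whether measures with a given modulus of continuity can charge a Beurling--Carleson set. This is due to Ahern \cite{Ah79} and Shapiro \cite{Sh80}, and for general gauges to Berman, Brown and Cohn \cite{BBC87}, see also \cite{IN24}. Lemma \ref{lem:cover} and the Cantor set of Section \ref{sec:failure} adapt the two halves of their theorem. We prove what we need directly.

\smallskip

\textbf{Scope.} Simultaneous jumps, and rates that vanish while the departure state is occupied, are allowed in parts of the literature above but are not treated here. Corollary \ref{cor:iff} characterizes graphs and envelopes. It does not classify individual kernels.

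\section{Large deviations via the Hamilton-Jacobi equation}\label{sec:ldp}

We use the following result, which is obtained in \cite{Kr16} from the theory of \cite{FK06}. It assumes neither (a) nor (b).

\begin{theorem}[{\cite[Theorem 3.5]{Kr16}}]\label{thm:FK}
Consider either model, with continuous limiting rates as in \eqref{eq:conv}. If \eqref{eq:HJ} satisfies the comparison principle for all $\lambda>0$ and $h\in C(E)$, then the Lagrangian LDP holds.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:ehrenfest} and \ref{thm:glauber}]
Combine Theorems \ref{thm:comparison} and \ref{thm:FK}. In the Ehrenfest model each block has two states, so $\Gamma$ is automatically transitive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:M}]
We first show that every $\nu$ has an entrance sequence. If the support of $\nu$ is smaller than $R(\nu)$, some edge leads from an occupied state to an empty one. Run a unit flux along this edge for a short time. This control is regular, has arbitrarily small duration and cost, and enlarges the support. After at most $|\cX|$ such steps the support is $R(\nu)$.

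Let $\nu_k$ be any entrance sequence and let $(a,b)\in\Gamma_{Z(\nu)}$. Adding $\nu_k-\nu$ does not decrease $\mu(a)$. For $\mu$ near $\nu$ and $k$ large, \eqref{eq:power} thus gives
\[
v_{ab}(\mu+\nu_k-\nu)\geq c\,C^{-\kappa}v_{ab}(\mu)^\kappa\geq v_{ab}(\mu)^{\kappa+1},
\]
where we used that $v_{ab}(\mu)\to0$ as $\mu\to\nu$. The largest of these finitely many exponents works for all edges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Part (i) follows from (T) and from Theorem \ref{thm:failure} with $g(s)=s^{-1/4}$ and $G(s)=s^{-1/2}$. In part (ii), $sG(s)$ is non-decreasing near $0$ and tends to $0$, and $sG(s)\leq\Lambda(s)\leq sG(s)/(1-\theta)$ for small $s$. So (O) holds if the integral diverges, and Theorem \ref{thm:failure} applies if it converges.
\end{proof}

\section{The comparison principle}\label{sec:comparison}

Fix a positive kernel, $\lambda>0$ and $h\in C(E)$. We first reduce the comparison principle to a statement about short time intervals. We then verify that statement under each of the three conditions.

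We use the following properties of $S$:
\begin{align}
S(z\,|\,c)&=\sup_{\xi\in\bR}\big\{\xi z-c(e^\xi-1)\big\},\label{eq:S1}\\
S(z\,|\,c')&=S(z\,|\,c)+z\log(c/c')+c'-c,\label{eq:S2}\\
S(z'\,|\,c)&\leq S(z\,|\,c)+(z-z')\log(1/\epsilon)+\epsilon c.\label{eq:S3}
\end{align}
In the last two, $c,c'>0$, $0\leq z'\leq z$ and $0<\epsilon<1$. For \eqref{eq:S3}, note that $S(z'\,|\,c)-S(z\,|\,c)=\int_{z'}^z\log(c/r)\,\dd r$ and $\int_0^\infty\log^+(\epsilon c/r)\,\dd r=\epsilon c$.

By \eqref{eq:S1},
\begin{equation}\label{eq:young}
\ip p{Bj}\leq\ell(\mu,j)+H(\mu,p),\quad\text{with equality if }j_{ab}=v_{ab}(\mu)e^{p_b-p_a}.
\end{equation}
Moreover, since \eqref{eq:S1} gives $z\log^+(1/c)\leq S(z\,|\,c)+1$, every control of finite cost satisfies
\begin{equation}\label{eq:logint}
j_{ab}=0\text{ a.e. on }\{t:\gamma_t(a)=0\},\qquad\int j_{ab}\log^+\frac1{v_{ab}(\gamma)}\,\dd t<\infty.
\end{equation}
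We write
\[
\cC_{t,s}(\gamma,j)=\int_t^se^{-r/\lambda}\Big[\ell(\gamma_r,j(r))-\frac{h(\gamma_r)}\lambda\Big]\dd r.
\]

The next two lemmas are optimality principles of a familiar kind, and the first uses the technique of proximal aiming, see \cite{BCD97,CLSW98}. We give proofs because the rates are only continuous.

\begin{lemma}\label{lem:sub}
Let $u$ be a subsolution and $\mu\in E$. There is a control of finite cost on $[0,1]$ with $\gamma_0=\mu$ and $u(\mu)\leq e^{-1/\lambda}u(\gamma_1)-\cC_{0,1}(\gamma,j)$.
\end{lemma}

\begin{proof}
For $\alpha\geq1$ and $x\in\bR^\cX$, put $u^\alpha(x)=\max_{y\in E}\{u(y)-\frac\alpha2|x-y|^2\}$. Choose a maximizer $y=y(x)$, and set $p=\alpha(y-x)$ and $j_{ab}(x)=v_{ab}(y)e^{p_b-p_a}$. The subsolution property gives $\lambda H(y,p)\geq u(y)-h(y)\geq u^\alpha(x)-h(y)$. Using $y$ as a competitor at $x+\theta Bj$, and then \eqref{eq:young}, we find for $\theta>0$ that
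\begin{equation}\label{eq:euler}
u^\alpha(x+\theta Bj)\geq\Big(1+\frac\theta\lambda\Big)u^\alpha(x)+\theta\Big[\ell(y,j)-\frac{h(y)}\lambda-\frac{\alpha\theta}2|Bj|^2\Big].
\end{equation}

Let $c=1+\|h\|_\infty/\lambda$ and $M=e^{1/\lambda}(\|u\|_\infty+c)$. On $\{u^\alpha\geq-M\}$ we have
\begin{equation}\label{eq:close}
|x-y(x)|^2\leq2(M+\|u\|_\infty)/\alpha,
\end{equation}
so $j(x)$ is bounded there for fixed $\alpha$. Choose an integer $N\geq\alpha$ such that, with $\theta=1/N$, we have $\frac{\alpha\theta}2|Bj(x)|^2\leq1/\alpha$ on this set. Put $x_0=\mu$ and $x_{k+1}=x_k+\theta Bj(x_k)$. By induction, \eqref{eq:euler} gives
\[
u^\alpha(x_k)\geq-(1+\theta/\lambda)^k(\|u\|_\infty+k\theta c)\geq-M,\qquad k\leq N.
\]
Let $y^\alpha,j^\alpha,\rho^\alpha$ be the step functions with values $y(x_k)$, $j(x_k)$, $(1+\theta/\lambda)^{-k-1}$ on $[k\theta,(k+1)\theta)$. Multiplying \eqref{eq:euler} by $(1+\theta/\lambda)^{-k-1}$ and summing yields
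\begin{equation}\label{eq:sum}
\Big(1+\frac\theta\lambda\Big)^{-N}u(y(x_N))\geq u(\mu)+\int_0^1\rho^\alpha\Big[\ell(y^\alpha,j^\alpha)-\frac{h(y^\alpha)}\lambda\Big]\dd t-\frac1\alpha.
\end{equation}

In particular, $\int_0^1\ell(y^\alpha,j^\alpha)\,\dd t$ is bounded in $\alpha$. By \eqref{eq:S1}, the $j^\alpha$ are uniformly integrable, so they converge weakly in $L^1$ to some $j\geq0$ along a sequence $\alpha\to\infty$. The polygons $\mu+\int_0^tBj^\alpha$ then converge uniformly to $\gamma_t=\mu+\int_0^tBj$. By \eqref{eq:close}, $y^\alpha\to\gamma$ uniformly and $y(x_N)\to\gamma_1$. Hence $\gamma$ stays in $E$. Also $\rho^\alpha(t)\to e^{-t/\lambda}$ uniformly. For bounded measurable functions $\xi_{ab}$, \eqref{eq:S1} now gives
\[
\liminf_\alpha\int_0^1\rho^\alpha\ell(y^\alpha,j^\alpha)\,\dd t\geq\int_0^1e^{-t/\lambda}\sum_\Gamma\big[\xi_{ab}j_{ab}-v_{ab}(\gamma)(e^{\xi_{ab}}-1)\big]\dd t.
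\]
Take for $\xi_{ab}$ the truncation of $\log(j_{ab}/v_{ab}(\gamma))$ to $[-k,k]$, with value $0$ where both $j_{ab}$ and $v_{ab}(\gamma)$ vanish. As $k\to\infty$, the right side increases to $\int_0^1e^{-t/\lambda}\ell(\gamma,j)\,\dd t$. The lemma follows from \eqref{eq:sum} and the upper semi-continuity of $u$.
\end{proof}

\begin{lemma}\label{lem:super}
If $w$ is a supersolution and $(\gamma,j)$ is a regular control on $[t,s]$, then
\[
e^{-s/\lambda}w(\gamma_s)-e^{-t/\lambda}w(\gamma_t)\leq\cC_{t,s}(\gamma,j).
\]
\end{lemma}

\begin{proof}
The functions $w_\alpha(x)=\min_{y\in E}\{w(y)+\frac\alpha2|x-y|^2\}$ are Lipschitz on $E$ and increase to $w$ there. Let $r$ be a time at which $\gamma$ and $w_\alpha\circ\gamma$ are differentiable and $\dot\gamma_r=Bj(r)$. Let $y$ be a minimizer for $x=\gamma_r$, and put $p=\alpha(\gamma_r-y)$. The function $w(y)+\frac\alpha2|\gamma_\cdot-y|^2$ touches $w_\alpha\circ\gamma$ from above at $r$, and the supersolution property gives $\lambda H(y,p)\leq w(y)-h(y)\leq w_\alpha(\gamma_r)-h(y)$. By \eqref{eq:young},
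\[
\frac{\dd}{\dd r}w_\alpha(\gamma_r)=\ip p{Bj(r)}\leq\ell(y,j(r))+\frac{w_\alpha(\gamma_r)-h(y)}\lambda.
\]
We have $|y-\gamma_r|^2\leq4\|w\|_\infty/\alpha$. By regularity, \eqref{eq:S2} and uniform continuity, replacing $y$ by $\gamma_r$ on the right causes an error $o(1)(1+|j(r)|)$ as $\alpha\to\infty$, uniformly over almost all $r$. Multiply by $e^{-r/\lambda}$, integrate, and let $\alpha\to\infty$.
\end{proof}

Let $(a,b)\in\Gamma$ and $0\leq m\leq\mu(a)$. Applying the lemma to a unit flux along $(a,b)$ gives
\begin{equation}\label{eq:move}
w\big(\mu+m(\delta_b-\delta_a)\big)-w(\mu)\leq Cm+\int_0^m\log^+\frac1{v_{ab}(\mu+r(\delta_b-\delta_a))}\,\dd r,
\end{equation}
where $C$ depends only on $v$, $\lambda$, $h$ and $\|w\|_\infty$. Indeed, this control is regular if $m<\mu(a)$, and the case $m=\mu(a)$ follows by lower semi-continuity.

The task is to extend Lemma \ref{lem:super} to all controls of finite cost. For a supersolution $w$ and a control $(\gamma,j)$ of finite cost on $[0,1]$, define
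\[
D(t)=e^{-t/\lambda}w(\gamma_t)-w(\gamma_0)-\cC_{0,t}(\gamma,j).
\]

\begin{proposition}\label{prop:criterion}
Suppose that for all such $w,\gamma,j$ and every $\epsilon>0$ there is a non-decreasing function $N:[0,1]\to[0,\epsilon]$ with the following property. For each $t<1$ there is $s\in(t,1]$ such that
\begin{equation}\label{eq:criterion}
D(s)-D(t)\leq N(s)-N(t).
\end{equation}
Then \eqref{eq:HJ} satisfies the comparison principle.
\end{proposition}

\begin{proof}
The set $\{t:D(t)\leq N(t)\}$ contains $0$. It contains its supremum, because $D$ is lower semi-continuous and $N$ is non-decreasing. By \eqref{eq:criterion} this supremum is $1$. As $\epsilon$ is arbitrary, $D(1)\leq0$.

Let $u$ be a subsolution and $\mu\in E$. Applying $D(1)\leq0$ to the control of Lemma \ref{lem:sub} gives
\[
u(\mu)-w(\mu)\leq e^{-1/\lambda}\big(u(\gamma_1)-w(\gamma_1)\big)\leq e^{-1/\lambda}\sup_E(u-w).
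\]
Hence $\sup_E(u-w)\leq0$.
\end{proof}

For the rest of this section, $w$ and $(\gamma,j)$ are fixed as above.

\subsection{Transitive graphs and the Ehrenfest model}

For $Z\subseteq\cX$ define
\[
\sigma(t)=\int_0^t\big(1+|j|+\ell(\gamma,j)\big)\dd r,\qquad
\tau_Z(t)=\int_0^t\sum_{\Gamma_Z}j_{ab}\,\dd r.
\]
We use the flow decomposition theorem \cite[Theorem 3.5]{AMO93}: every $J\in[0,\infty)^\Gamma$ can be written as $\sum_Pm_P\mathbf1_P$ with $m_P\geq0$, where $P$ runs over the simple directed paths and cycles of $\Gamma$, and each path of positive weight starts at a state $a$ with $(BJ)(a)<0$. We denote the first and last state of a path $P$ by $a_P$ and $b_P$.

The following lemma holds for every positive kernel. It isolates the flux through the states that are empty at time $t$.

\begin{lemma}\label{lem:split}
Fix $t<1$, and put $\nu=\gamma_t$ and $Z=Z(\nu)$. For $s>t$ write $\Sigma=\sigma(s)-\sigma(t)$ and $q=\tau_Z(s)-\tau_Z(t)$. Then $q=o(\Sigma)$ as $s\downarrow t$. Moreover, for $s$ close to $t$ there are $\nu'\in E$ and weights $m_P\geq0$, indexed by the simple paths with $a_P\notin Z$, such that
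\begin{gather}
\gamma_s=\nu'+\sum_Pm_P(\delta_{b_P}-\delta_{a_P}),\qquad\sum_Pm_P\leq q,\label{eq:rest}\\
D(s)-D(t)\leq e^{-s/\lambda}\big(w(\gamma_s)-w(\nu')\big)+o(\Sigma).\label{eq:step}
\end{gather}
\end{lemma}

\begin{proof}
Put $\theta=s-t$ and $J=\int_t^sj\,\dd r$. Then $\theta+|J|\leq\Sigma\to0$. For $(a,b)\in\Gamma_Z$ and any $\xi>0$, \eqref{eq:S1} gives
\[
\xi J_{ab}\leq\Sigma+e^\xi\theta\sup_{[t,s]}v_{ab}(\gamma).
\]
The supremum tends to $v_{ab}(\nu)=0$ and $\xi$ is arbitrary, so $q=o(\Sigma)$.

Decompose $J$ into paths and cycles. Since $BJ=\gamma_s-\nu$ is non-negative on $Z$, all the paths start outside $Z$. Let $J'$ be the sum of those terms that use no edge of $\Gamma_Z$, and put $\nu'=\nu+BJ'$. The other terms have total weight at most $q$, so $J'\leq J$ and $|J-J'|\leq|\cX|q$. As $B\mathbf1_P=0$ for a cycle, we obtain \eqref{eq:rest}.

Let $\gamma'$ be the affine path from $\nu$ to $\nu'$ on $[t,s]$, with constant flux $J'/\theta$. Its coordinates in $Z$ do not decrease, and the others stay bounded away from zero when $s$ is close to $t$. So it lies in $E$ and is a regular control. Both $\gamma$ and $\gamma'$ tend uniformly to $\nu$ on $[t,s]$. We apply \eqref{eq:S2}, then \eqref{eq:S3}, and finally Jensen's inequality and \eqref{eq:S2} again. For fixed $\epsilon\in(0,1)$ this gives
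\begin{align*}
\int_t^s\ell(\gamma',J'/\theta)\,\dd r
&=\theta\sum_{\Gamma\setminus\Gamma_Z}S\big(J'_{ab}/\theta\,|\,v_{ab}(\nu)\big)+o(\Sigma)\\
&\leq\theta\sum_{\Gamma\setminus\Gamma_Z}S\big(J_{ab}/\theta\,|\,v_{ab}(\nu)\big)+|\cX|q\log\frac1\epsilon+C\epsilon\theta+o(\Sigma)\\
&\leq\int_t^s\ell(\gamma,j)\,\dd r+C\epsilon\Sigma+o(\Sigma),
\end{align*}
with $C$ independent of $\epsilon$. Thus the cost of $\gamma'$ exceeds that of $\gamma$ by at most $o(\Sigma)$. Both costs are $O(\Sigma)$, and $h$ and the discount factor are continuous. Therefore $\cC_{t,s}(\gamma',J'/\theta)\leq\cC_{t,s}(\gamma,j)+o(\Sigma)$. Lemma \ref{lem:super} for $\gamma'$ now gives \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison} under \textup{(T)}]
By transitivity, $(a_P,b_P)\in\Gamma$ for every simple path $P$. Pass from $\nu'$ to $\gamma_s$ by moving the masses $m_P$ in \eqref{eq:rest} along these edges, one after another. All intermediate points tend to $\nu$ as $s\downarrow t$, and $\nu(a_P)>0$. So the moves are possible and their rates are bounded below. By \eqref{eq:move}, $w(\gamma_s)-w(\nu')\leq O(q)=o(\Sigma)$. Hence $D(s)-D(t)\leq o(\Sigma)$, and Proposition \ref{prop:criterion} applies with $N=\epsilon\sigma/\sigma(1)$.
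\end{proof}

\subsection{Kernels that satisfy the integral test}

Without transitivity, the masses $m_P$ may have to travel through almost empty states, at a price of order $\Lambda(q)$. The next lemma shows that these prices can be made to have a small sum.

\begin{lemma}\label{lem:cover}
Assume \textup{(O)}. Let $Z\neq\emptyset$ and $\delta,\epsilon>0$. The set $T_Z=\{t\in[0,1):\gamma_t=0\text{ on }Z\}$ can be covered by finitely many intervals $[t_i,s_i)\subseteq[0,1)$ of length at most $\delta$ such that
\[
\sum_i\Lambda\big(\tau_Z(s_i)-\tau_Z(t_i)\big)\leq\epsilon.
\]
\end{lemma}

\begin{proof}
Write $\tau=\tau_Z$, $m(t)=\max_{a\in Z}\gamma_t(a)$ and $F(r)=\int_0^1\mathbf1_{\{m\leq r\}}\,\dd\tau$. For $(a,b)\in\Gamma_Z$ we have $g(m(t))\leq g(\gamma_t(a))\leq C-\log v_{ab}(\gamma_t)$. By Fubini's theorem and \eqref{eq:logint},
\[
\int_0^1F(r)\,|\dd g(r)|=\int_0^1\big(g(m(t))-g(1)\big)\,\dd\tau(t)<\infty.
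\]
Comparison with the divergent integral in (O) shows that
\begin{equation}\label{eq:liminf}
\liminf_{r\downarrow0}F(r)\Lambda(r)/r=0.
\end{equation}

For $r\in(0,1)$, divide $[0,1)$ into consecutive half-open intervals on which $\tau$ increases by exactly $r/2$, except for the last, on which it may increase by less. If $t'\leq t$ and $t\in T_Z$, then $m(t')\leq\tau(t)-\tau(t')$, because every state in $Z$ has been emptied by time $t$. So if one of the intervals meets $T_Z$, then $m\leq r$ on the preceding interval, if there is one. It follows that at most $1+2F(r)/r$ of the intervals meet $T_Z$.

Keep these intervals and cut them at the multiples of $\delta$. This adds at most $1/\delta$ intervals, so the sum in the lemma is at most
\[
\big(1+1/\delta+2F(r)/r\big)\Lambda(r).
\]
By \eqref{eq:liminf} and $\Lambda(0+)=0$, this is at most $\epsilon$ for a suitable $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison} under \textup{(O)}]
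In the situation of Lemma \ref{lem:split}, pass from $\nu'$ to $\gamma_s$ by taking the paths $P$ in turn and moving the whole mass $m_P$ along one edge of $P$ at a time. Each move starts with mass at least $m_P$ in its departure state. For the first edge this holds because $a_P\notin Z$, and for the others because that mass has just arrived. By \eqref{eq:move} and the envelope bound, one move increases $w$ by at most
\[
Cm_P+\int_0^{m_P}G(m_P-r)\,\dd r\leq(C+1)\Lambda(q).
\]
The number of moves is bounded in terms of $\Gamma$. So there is a constant $C_*$, independent of $t$, such that
\begin{equation}\label{eq:stepO}
D(s)-D(t)\leq C_*\Lambda\big(\tau_Z(s)-\tau_Z(t)\big)+o\big(\sigma(s)-\sigma(t)\big)
\end{equation}
as $s\downarrow t$, where $Z=Z(\gamma_t)$.

Fix $\epsilon>0$. For each non-empty $Z$ and each $k\geq1$, take a cover of $T_Z$ from Lemma \ref{lem:cover} with $\delta=1/k$. Give its intervals the weights $C_*\Lambda(\tau_Z(s_i)-\tau_Z(t_i))$. We can choose these countably many covers so that all weights together sum to at most $\epsilon/2$. Let $N_0(t)$ be the total weight of the intervals whose right endpoint is at most $t$, and put
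\[
N=N_0+\frac{\epsilon\,\sigma}{2\sigma(1)}.
\]

Let $t<1$ and $Z=Z(\gamma_t)$. If $Z=\emptyset$, then \eqref{eq:stepO} gives \eqref{eq:criterion} for all $s$ close to $t$. Otherwise $t\in T_Z$. Choose an interval $[t_i,s_i)$ that contains $t$ from the $k$-th cover of $T_Z$, and take $s=s_i$. The first term on the right of \eqref{eq:stepO} is at most $N_0(s)-N_0(t)$. For large $k$ the second is at most $\epsilon(\sigma(s)-\sigma(t))/(2\sigma(1))$. So \eqref{eq:criterion} holds, and Proposition \ref{prop:criterion} applies.
\end{proof}

\subsection{Kernels that allow a shift}

\begin{proof}[Proof of Theorem \ref{thm:comparison} under \textup{(M)}]
Fix $t<1$, put $\nu=\gamma_t$, and take $U$, $\nu_k$ and $\kappa$ from (M). No edge leaves $R(\nu)$, so the mass of $\gamma$ outside $R(\nu)$ is non-increasing, and hence zero on $[t,1]$. By \eqref{eq:logint}, only edges that start in $R(\nu)$ carry flux after time $t$.

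Choose $s>t$ such that on $[t,s]$ the path $\gamma$ stays in $U$ and its coordinates outside $Z(\nu)$ stay positive. For large $k$, the path $\gamma^k=\gamma+\nu_k-\nu$ lies in $E$ on $[t,s]$, and its coordinates in $R(\nu)$ are bounded away from zero. By \eqref{eq:S2}, $(\gamma^k,j)$ has finite cost, so it is a regular control. For $(a,b)\in\Gamma_{Z(\nu)}$, condition (M) gives
\[
j_{ab}\log^+\frac{v_{ab}(\gamma)}{v_{ab}(\gamma^k)}\leq(\kappa-1)\,j_{ab}\log^+\frac1{v_{ab}(\gamma)}.
\]
By \eqref{eq:logint}, the right side is integrable and the left side tends to $0$ almost everywhere. For the other edges, $v_{ab}(\gamma)/v_{ab}(\gamma^k)\to1$ uniformly. Hence \eqref{eq:S2} and dominated convergence give
\[
\limsup_k\cC_{t,s}(\gamma^k,j)\leq\cC_{t,s}(\gamma,j).
\]

Lemma \ref{lem:super}, applied to the controls that join $\nu$ to $\nu_k$, gives $\limsup_kw(\nu_k)\leq w(\nu)$. By lower semi-continuity, $w(\gamma_s)\leq\liminf_kw(\gamma^k_s)$. Applying Lemma \ref{lem:super} to $(\gamma^k,j)$ and letting $k\to\infty$, we obtain $D(s)\leq D(t)$. Proposition \ref{prop:criterion} applies with $N=0$.
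\end{proof}

\section{Failure on non-transitive graphs}\label{sec:failure}

We prove Theorem \ref{thm:failure}. Label the states so that $(1,2),(2,3)\in\Gamma$ and $(1,3)\notin\Gamma$. We construct a kernel for which mass can flow cheaply from $1$ to $3$ along a sawtooth trajectory, and then show that the particle system has to pay much more.

\subsection{The kernel}

Put $\omega(s)=sG(s)$. For $s<r$ we have $g(s)\leq g(r)+G(s)\int_0^r|\dd g|/G$. Hence
\begin{equation}\label{eq:ratio}
g(s)/G(s)\to0\qquad\text{as }s\downarrow0.
\end{equation}
Let $0<L\leq1/11$ be so small that $\omega$ is non-decreasing on $(0,L]$ and $\omega\geq\omega(L)$ on $[L,1]$. We fix $L$ later. Choose $L=L_0>L_1>\cdots$ with $\omega(L_k)=2^{-k}\omega(L)$. As $G$ is non-increasing, $L_{k+1}\leq L_k/2$.

Start from $[2L,3L]$, and repeatedly replace each interval of length $L_k$ by its two closed end intervals of length $L_{k+1}$. Let $K$ be the limiting compact set. Let $\pi$ be the atomless measure on $K$ that gives mass $\omega(L_k)$ to each of the $2^k$ intervals of generation $k$, and put $\phi(y)=\frac14\dist(y,K)$. Then
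\begin{align}
\pi([y,y+s])&\leq6\,\omega(s)&&(y\in\bR,\ 0<s\leq1),\label{eq:K1}\\
\operatorname{Leb}\{\phi\leq s\}&\leq18\,\omega(L)/G(s)&&(0<s\leq L).\label{eq:K2}
\end{align}
To see this, let $L_{k+1}<s\leq L_k$. An interval of length $s$ meets at most three intervals of generation $k$, so its mass is at most $6\omega(L_{k+1})\leq6\omega(s)$. The set $\{\phi\leq s\}$ has measure at most
\[
2^{k+1}(L_{k+1}+8s)\leq18s\,\omega(L)/\omega(L_k)\leq18\,\omega(L)/G(s).
\]
For $s>L$, \eqref{eq:K1} follows from $\pi(\bR)=\omega(L)$. Note that \eqref{eq:K2} implies $\operatorname{Leb}(K)=0$.

For $\mu\in E$ write $x=1-\mu(1)-\mu(3)$ and $y=\mu(3)$. Let $\varrho$ be a smooth probability density supported in $[0,\frac12]$. Let $\psi:\bR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac52]$ and to $0$ on $[\frac72,\infty)$. For $x>0$ define
\[
\chi(\mu)=\psi\Big(\frac1x\int\dist(y-rx,K)\,\varrho(r)\,\dd r\Big).
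\]
Then $\chi=1$ if $\dist(y,K)\leq2x$, and $\chi=0$ if $x\leq\phi(y)$. For $(a,b)\in\Gamma$ and $s=\mu(a)>0$, set
\[
v_{ab}(\mu)=\begin{cases}
\exp\{-g(s)\}&\text{if }a\in\{1,3\},\\
\exp\{-(1-\chi(\mu))g(s)-\chi(\mu)G(s)\}&\text{otherwise},
\end{cases}
\]
and set $v_{ab}(\mu)=0$ if $\mu(a)=0$. In the second case $x\geq s$, so $\chi(\mu)$ is defined. Since $e^{-G(s)}\leq v_{ab}\leq e^{-g(s)}$, this is a positive kernel with envelopes $(g,G)$.

The integral in the definition of $\chi$ equals $x^{-1}\int\dist(z,K)\varrho((y-z)/x)\,\dd z$. So $\chi$ is smooth on $\{x>0\}$, and each of its derivatives is bounded by a multiple of a power of $1/x$. If $g(s)=s^{-\alpha}$ and $G(s)=s^{-\beta}$, each derivative of $v_{ab}(\mu)/\mu(a)$ is therefore $O(s^{-N}\exp\{-s^{-\alpha}\})$ for some $N$. This proves the smoothness assertion of the theorem.

\subsection{A cheap trajectory that the particles cannot follow}

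For $0\leq t\leq4L$ put $y_t=L+t$ and
\[
\gamma_t=\big(1-y_t-\phi(y_t)\big)\delta_1+\phi(y_t)\,\delta_2+y_t\,\delta_3.
\]
This path is driven by $j_{23}=1$ and $j_{12}=1+\phi'(y_t)\in[\frac34,\frac54]$, with all other fluxes zero. Along it $\gamma_t(1)\geq\frac12$ and $\phi(y_t)\leq L/2$, and $\chi(\gamma_t)=0$ whenever $y_t\notin K$. Thus $\ell(\gamma_t,j(t))\leq C+g(\phi(y_t))$ almost everywhere, with $C$ independent of $L$. By Fubini's theorem and \eqref{eq:K2},
\[
\int_0^{4L}\ell(\gamma,j)\,\dd t\leq4L\big(C+g(L)\big)+18\,\omega(L)\int_0^L\frac{|\dd g|}G.
\]
By \eqref{eq:ratio}, the right side is $o(\omega(L))$ as $L\downarrow0$. So is $L$ itself. We now fix $L$ so small that, with $\Omega=\omega(L)$,
\begin{equation}\label{eq:cheap}
\int_0^{4L}\ell(\gamma,j)\,\dd t+4L|\Gamma|\leq\frac\Omega{400}.
\end{equation}
Extend $\gamma$ to $\bR^+$ at zero cost, by repeated use of Lemma \ref{lem:sub} with $u=h=0$. Take deterministic initial values $\mu_n(0)\to\gamma_0$. Since $\cL(\mu,Bj)\leq\ell(\mu,j)$ by \eqref{eq:young}, we have $I(\gamma)\leq\Omega/400$.

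To measure progress across $K$, define the continuous function
\[
W(\mu)=\int_0^1\pi\big((-\infty,y-rx]\big)\,\dd r.
\]
It vanishes near $\gamma_0$, and $W(\gamma_t)=\Omega$ for $3L\leq t\leq4L$.

\begin{lemma}\label{lem:barrier}
For all $n$, all $(a,b)\in\Gamma$ and all $\mu\in E$ with $\mu(a)\geq1/n$,
\[
v_{ab}(\mu)\exp\Big\{\frac n{36}\Big[W\Big(\mu+\frac{\delta_b-\delta_a}n\Big)-W(\mu)\Big]\Big\}\leq1.
\]
\end{lemma}

\begin{proof}
As $v_{ab}\leq1$, we only need to consider jumps that increase $W$. The function $W$ is non-decreasing in $y$ and non-increasing in $x$. Since $(1,3)\notin\Gamma$, a jump from $1$ or $3$ neither increases $y$ nor decreases $x$, so it does not increase $W$.

Let $a\notin\{1,3\}$. Then $x\geq\mu(a)\geq1/n$, and the jump increases $y-rx$ by at most $2/n\leq2x$. By Fubini's theorem and \eqref{eq:K1}, the increment of $W$ is at most
\[
\int_0^1\pi\big((y-rx,\,y-rx+2/n]\big)\,\dd r\leq\frac2{nx}\,\pi\big([y-x,y+2x]\big)\leq\frac{36\,G(x)}n.
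\]
If the increment is positive, then $[y-x,y+2x]$ meets $K$. In that case $\chi(\mu)=1$, so $v_{ab}(\mu)=e^{-G(\mu(a))}\leq e^{-G(x)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
(i) Put $f=W/36$. For the rates in (i), Lemma \ref{lem:barrier} gives $A_ne^{nf}\leq n|\Gamma|e^{nf}$. Hence $\exp\{nf(\mu_n(t))-n|\Gamma|t\}$ is a non-negative supermartingale, and it starts at $1$ when $n$ is large.

The functional $\Psi(\eta)=L^{-1}\int_{3L}^{4L}W(\eta_t)\,\dd t$ is continuous on $D_E(\bR^+)$, and $\Psi(\gamma)=\Omega$. So $O=\{\Psi>\Omega/4\}$ is an open neighbourhood of $\gamma$. By the maximal inequality and \eqref{eq:cheap}, for large $n$,
\begin{equation}\label{eq:upper}
\PR[\mu_n\in O]\leq\PR\Big[\sup_{t\leq4L}f(\mu_n(t))\geq\frac\Omega{144}\Big]\leq e^{-n(\Omega/144-4L|\Gamma|)}\leq e^{-n\Omega/225}.
\end{equation}
Since $I(\gamma)\leq\Omega/400$, the lower bound fails for $O$.

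(iii) This follows from (i) and Theorem \ref{thm:FK}.

(ii) For $k\geq1$, consider the positive kernel $v^k_{ab}(\mu)=v_{ab}(\mu)+k^{-1}e^{-g(\mu(a))}$ on $\Gamma$, where $g(0)=\infty$. It satisfies \eqref{eq:power} with $\varphi=e^{-g}$ and $\kappa=1$, so the Lagrangian LDP holds for it. By \eqref{eq:S2} and \eqref{eq:cheap}, the control $(\gamma,j)$ on $[0,4L]$ has cost at most $\Omega/400$ for $v^k$, and it can again be extended at zero cost. Hence there are $n_1<n_2<\cdots$ such that the process with rates $v^k_{ab}(\mu)/\mu(a)$ satisfies
\[
\PR[\Psi(\mu_n)>\Omega/2]\geq e^{-n\Omega/300}\qquad\text{for }n\geq n_k.
\]
Use these rates for even $n\in[n_k,n_{k+1})$, and the rates of (i) for all other $n$. Then \eqref{eq:conv} holds with limit $v$. The closed set $\{\Psi\geq\Omega/2\}$ is contained in the open set $O$. An LDP with any rate function would therefore give, together with \eqref{eq:upper} for odd $n$,
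\[
-\frac\Omega{300}\leq\limsup_n\frac1n\log\PR\Big[\Psi(\mu_n)\geq\frac\Omega2\Big]\leq\liminf_n\frac1n\log\PR[\mu_n\in O]\leq-\frac\Omega{225}.
\]
This is a contradiction.
\end{proof}

\end{document}
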